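\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\def\Q{\mathbb Q}
\def\Z{\mathbb Z}
\def\F{\mathbb F}
\def\G{\mathbf G}
\def\Qbar{\overline{\Q}}
\def\Gal{\mathrm{Gal}}
\def\GL{\mathrm{GL}}
\def\SL{\mathrm{SL}}
\def\Sp{\mathrm{Sp}}
\def\SO{\mathrm{SO}}
\def\Aut{\mathrm{Aut}}
\def\End{\mathrm{End}}
\def\wt{\widetilde}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{df}{Definition}

\begin{document}
\title{Almost Rational Torsion Points on Semistable Abelian Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $P$ be an almost rational torsion point on a semistable abelian variety
$A/\Q$ of dimension $g$. We show that, for an absolute constant $c$, the point
$cP$ is defined over a cyclotomic field. We also show that the order of $P$
divides $c\,t^{2g+1}$, where $t$ is the exponent of the rational torsion in the
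isogeny class of $A$.
\end{abstract}

\section{Definitions and Results}

Lang \cite{Lang} proposed to study the torsion points on a curve through the
action of Galois on its Jacobian. Ribet isolated the property of these points
which makes such arguments work.

\begin{df} Let $A/\Q$ be an abelian variety. A point $P\in A(\Qbar)$ is
\emph{almost rational} if, for $\sigma,\tau\in\Gal(\Qbar/\Q)$, the relation
$\sigma P+\tau P=2P$ forces $\sigma P=\tau P=P$.
\end{df}

On a curve of genus at least two, embedded in its Jacobian by a rational point,
only hyperelliptic branch points can fail to be almost rational. Ribet deduced
from Serre's theorem on homotheties that $A$ has finitely many almost rational
torsion points, and so recovered the Manin--Mumford conjecture (see \cite{BR}).

This leaves open what the points are. Calegari \cite{Cal} classified them on
semistable elliptic curves over $\Q$, where they are all defined over
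$\Q(\sqrt{-3})$. His proof rests on modularity, level lowering and Mazur's
torsion theorem, and so does not extend to higher dimensions. Tamagawa
\cite{Tam} studied the ramification of similar points when the reduction is
ordinary and semistable. Boxall and Grant \cite{BG} took up the question of
uniform bounds. They obtained such bounds for tori, for abelian varieties with
complex multiplication and, under an extra hypothesis, for elliptic curves. Here
we treat all semistable abelian varieties over $\Q$.

\begin{df} The module $M$ of a torsion point $P$ is the group generated by the
conjugates of $P$. We write $t(A)$ for the least common multiple of the orders
of the rational torsion points on the abelian varieties $\Q$-isogenous to $A$.
\end{df}

Note that $t(A)$ divides $\#A(\F_\ell)$ for each odd prime $\ell$ of good
reduction. Our main result is as follows.

\begin{theorem}\label{main} There is an effectively computable absolute constant
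$c=2^a3^b$ with the following property. Let $A/\Q$ be a semistable abelian
variety of dimension $g$. Let $P$ be an almost rational torsion point on $A$, of
order $n$ and with module $M$.
\begin{enumerate}
\item We have $cM=M'\oplus M''$, where $M'$ has squarefree exponent prime to $6$
and composition factors of the form $\mu_p$, and $M''$ has composition factors
of the form $\Z/p\Z$.
\item The point $cP$ is defined over $\Q(\zeta_m)$, where $m$ is the product of
the primes dividing $n$.
\item The order $n$ divides $c\cdot t(A)^{2g+1}$.
\end{enumerate}
\end{theorem}

In particular $n$ divides $c\cdot\#A(\F_\ell)^{2g+1}$ for every odd prime $\ell$
of good reduction. If $t(A)=1$, then $n$ divides $c$, whatever the dimension of
$A$. Since rational points are almost rational, we also obtain:

\begin{cor} Fix $g$. Almost rational torsion is uniformly bounded on semistable
abelian varieties of dimension $g$ over $\Q$ if and only if rational torsion is
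uniformly bounded on the same varieties.
\end{cor}

\noindent{\bf Caution.} We do not prove either of these equivalent statements.
Nor do we determine the best value of $c$.

\medskip
In contrast with the case $g=1$, no fixed number field will do in part 2.

\medskip
\noindent{\bf Example.} Let $q\equiv11\bmod24$ be prime. The covering
$X_1(q)\to X_0(q)$ is \'etale, with group $\F_q^*/\{\pm1\}$. The fibre over one
cusp consists of rational points, and Galois acts on the fibre over the other
through the mod $q$ cyclotomic character $\omega$. Embed $X_0(q)$ in $J_0(q)$
using the first cusp. The covering is then the pull-back of an isogeny
$B\to J_0(q)$ with constant kernel $\F_q^*/\{\pm1\}$. A point $x\in B$ above the
second cusp is torsion, and $\sigma x-x$ is the class of
$\omega(\sigma)^{\pm1}$.

Now take a prime $\ell\equiv1\bmod q$, and let $y$ generate the copy of $\mu_q$
in the Shimura subgroup of $J_0(\ell)$ (\cite{Maz}, II.11). Consider $P=(x,y)$
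on the semistable variety $B\times J_0(\ell)$. If $\sigma P+\tau P=2P$, then
$\alpha=\omega(\sigma)$ and $\beta=\omega(\tau)$ satisfy $\alpha+\beta=2$ and
$\alpha\beta=\pm1$. Thus $(\alpha-1)^2$ is $0$ or $2$. As $2$ is not a square
modulo $q$, we find $\alpha=\beta=1$. So $P$ is almost rational, and
$\Q(P)=\Q(cP)=\Q(\zeta_q)$.

\begin{df} An automorphism $\sigma$ of an abelian group is \emph{quadratic} if
$(\sigma-1)^2=0$.
\end{df}

We use almost rationality only through the following observation, which is taken
from \cite{Cal}, Lemma 1.1.

\begin{lemma}\label{noquad} No non-trivial element of $\Gal(\Q(M)/\Q)$ is
quadratic on $M$.
\end{lemma}
\begin{proof} Each conjugate $Q$ of $P$ is almost rational. If $\sigma$ is
quadratic, then $\sigma Q+\sigma^{-1}Q=2Q$, and so $\sigma Q=Q$.
\end{proof}

The idea of the proof is that, for $p\ge5$, a non-abelian action on the
$p$-primary part of $M$ always produces a quadratic element. The difficult case
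is that of a representation unramified outside $p$. In dimension two such
representations are excluded using modular forms. We cannot exclude them in
general. Instead we show that their images contain root elements of classical
groups in characteristic $p$. For this we use the tori which Serre \cite{Ser3}
attached to tame inertia. The arguments of Serre and Nori \cite{Nori} need $p$
to be large compared with $g$, as does the work of Anni, Lemos and Siksek
\cite{ALS} on semistable varieties. We avoid this by means of theorems of
Guralnick and Tiep \cite{GT}, which depend on the classification of finite
simple groups. It then remains to arrange that the quadratic element acts
trivially on the other primary parts of $M$.

\section{Ramification of $M$}

Fix $A$, $P$ and $M$, and put $\Gamma=\Gal(\Q(M)/\Q)$. For a prime $p$ we use
the following notation.
\begin{itemize}
\item $M_p$ is the $p$-primary part of $M$, and $\Gamma_p$ is the image of
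$\Gamma$ in $\Aut(M_p)$.
\item $V_p$ is the direct sum of the composition factors of $M_p$, and $G_p$ is
the image of $\Gamma$ in $\GL(V_p)$. The kernel of $\Gamma_p\to G_p$ is the
largest normal $p$-subgroup $O_p(\Gamma_p)$.
\item $N_p$ is the group of elements of $\Gamma$ which are trivial on $M_r$ for
all $r\ne p$. We also regard it as a normal subgroup of $\Gamma_p$. By Lemma
\ref{noquad}, it has no non-trivial quadratic element.
\end{itemize}
Since $\Gamma_p/N_p$ is a quotient of
$\Gamma/N_p\subseteq\prod_{r\neq p}\Gamma_r$, the Jordan--H\"older theorem gives
the following principle.
\begin{quote}
$(\dagger)$ Every chief factor of $\Gamma_p/N_p$ is isomorphic, as a group with
Galois action, to a chief factor of $\Gamma_r$ for some $r\ne p$.
\end{quote}

Let $I_p$ be an inertia group at $p$. Let $I_p^u$ be its upper ramification
filtration, numbered so that $I_p^u$ is wild for $u>0$. Let $\omega$ be the mod
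$p$ cyclotomic character. Choose a generator $s$ of a complement to wild inertia
in $I_p$. It is conjugate to $s^p$ in the decomposition group.

\begin{lemma}\label{local} Let $A/\Q$ be semistable.
\begin{enumerate}
\item For $q\ne p$, every element of $I_q$ is quadratic on $A[p^\infty]$. In
particular, $I_q$ acts through its pro-$p$ quotient $\Z_p$.
\item There are an integer $f$ and a generator $\xi$ of $\F_{p^f}^*$ such that
$\omega(s)=\xi^{1+p+\dots+p^{f-1}}$, and each eigenvalue of $s$ on $A[p]$ has
the form
\begin{equation}\label{digits}
\xi^{a_0+a_1p+\dots+a_{f-1}p^{f-1}},\qquad a_i\in\{0,1\}.
\end{equation}
\item If $\sigma\in I_p^u$ with $u>1/(p-1)$, then $\sigma^p=1$ and
$s\sigma s^{-1}=\sigma^{\omega(s)}$ on $A[p]$.
\item The group $I_2^u$ is trivial on $A[4]$ for $u>3$, and $I_3^u$ is trivial
on $A[3]$ for $u>3/2$.
\item Suppose that $I_p$ acts on a finite submodule $X$ of $A[p^\infty]$ through
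a group of order $e<p^j$. Then $p^jX$ is unramified at $p$.
\end{enumerate}
\end{lemma}
\begin{proof} Part 1 is \cite{Gro}, Proposition 3.5. Let $K$ be the completed
maximal unramified extension of $\Q_p$. Over $K$, the torsion of $A$ is that of
a $1$-motive $[Y\to\mathcal B]$, where $Y$ is constant and $\mathcal B$ is an
extension of an abelian scheme over $\mathcal O_K$ by a split torus $\mathcal T$
\cite{Ray2}. Thus $\mathcal B[p]$ and $A[p]/\mathcal T[p]$ come from finite flat
group schemes, and $A[p]/\mathcal B[p]=Y/pY$. Part 2 now follows from
\cite{Ray1}, Corollaire 3.4.4.

By Fontaine's bound \cite{Fon}, $I_p^u$ is trivial on a finite flat group scheme
killed by $p^\nu$ whenever $u>\nu-1+1/(p-1)$. So in part 3 we have
$\sigma-1\in\mathrm{Hom}(Y/pY,\mathcal T[p])$, and inertia acts on this group
through $\omega$.

For part 4, write $Y\to\mathcal B(K)$ as the sum of a map to
$\mathcal B(\mathcal O_K)$ and a map to $\mathcal T(K)$ whose coordinates are
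powers of $p$. Then $A[p^\nu]$ is rational over the compositum of
$K(\zeta_{p^\nu},p^{1/p^\nu})$ and the field of a finite flat group scheme killed
by $p^\nu$. The last upper break of $\Q_2(i,2^{1/4})$ is $3$, and that of
$\Q_3(\zeta_3,3^{1/3})$ is $3/2$.

For part 5, note that $A[p^\infty]$ is unramified modulo the torsion of the
formal group. If $x\in X$ and $\sigma\in I_p$, then $y=\sigma x-x$ therefore
lies in the formal group, and its coordinates have valuation $v(y)\ge1/e$. From
$v(py)\ge\min(1+v(y),p\,v(y))$ we get $v(p^jy)>1$. A torsion point with this
property is zero.
\end{proof}

We shall often use that there is no carrying in (\ref{digits}):
\begin{equation}\label{carry}
\xi^{\sum e_ip^i}=1\ \text{ and }\ |e_i|\le p-2\quad(0\le i<f)
\qquad\Longrightarrow\qquad e_i=0\ \text{ for all }i.
\end{equation}
Indeed $|\sum e_ip^i|<p^f-1$, so the sum is zero.

If $I_p^u$ is trivial on a Galois number field for $u>u_0$, then the $p$-part of
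its root discriminant is less than $p^{1+u_0}$. On the other hand, by Poitou
\cite{Poi}, a field of degree $N$ has root discriminant
\begin{equation}\label{poitou}
\delta>22.3\exp(-6.9\,N^{-2/3}).
\end{equation}
The right hand side exceeds $14$, $16$, $18$ and $20.7$ for $N=60$, $100$, $240$
and $960$ respectively. The next lemma follows Fontaine \cite{Fon}.

\begin{lemma}\label{small} Let $5\le p\le17$. Let $F/\Q$ be a finite Galois
extension, unramified outside $p$, on which $I_p^u$ is trivial for $u>1/(p-1)$.
Then $F\subseteq\Q(\zeta_p)$.
\end{lemma}
\begin{proof} We may assume that $\zeta_p\in F$. We have $\delta<p^{p/(p-1)}$,
which is less than $18$ for $p\le13$ and less than $20.3$ for $p=17$. By
(\ref{poitou}), $[F:\Q(\zeta_p)]<60$, so $F/\Q(\zeta_p)$ is solvable. Any abelian
subextension has conductor dividing $(1-\zeta_p)^2$. But $\Q(\zeta_p)$ has class
number one, and its units surject onto $(\Z[\zeta_p]/(1-\zeta_p)^2)^*$.
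\end{proof}

By the eigenvalues of an automorphism of a finite abelian $p$-group, we mean its
eigenvalues in $\overline{\F}_p$ on the composition factors.

\begin{lemma}\label{chain} Let $\sigma$ and $h$ be automorphisms of a finite
abelian $p$-group $X$. Suppose that $\sigma$ has $p$-power order and that
$h\sigma h^{-1}=\sigma^b$. If $(\sigma-1)^j\ne0$, then $h$ has two eigenvalues
with ratio $b^j \bmod p$.
\end{lemma}
\begin{proof} The endomorphism $x=\sigma-1$ is nilpotent, and
$hxh^{-1}\equiv bx$ modulo $x^2\Z[x]$. So $x^j$ maps $X/xX$ onto the non-zero
group $x^jX/x^{j+1}X$, and this map satisfies $hx^j=b^jx^jh$.
\end{proof}

\begin{lemma}\label{faithful} For $p$ odd, $N_p$ acts faithfully on $M[p]$. The
group $N_2$ acts faithfully on $M[4]$.
\end{lemma}
\begin{proof} The kernel is a $p$-group. Suppose that it contains $\sigma$ of
order $p$. Then $X=(\sigma-1)M_p$ is a module over $\Z_p[\zeta_p]$, in which
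$\sigma-1$ acts as a uniformizer $\pi$. Since $\pi^2$ divides $p$ (respectively
$4$), $\pi$ kills $X[\pi^2]$. Hence $\pi$ kills $X$, and $\sigma$ is quadratic.
This is a contradiction.
\end{proof}

Wild inertia at $p$ maps into $N_p$, by Lemma \ref{local}(1). This gives an
analogue of Theorem 2.1 of \cite{Cal}.

\begin{theorem}\label{flat} If $p\ge5$ and $u>1/(p-1)$, then $I_p^u$ acts
trivially on $M$.
\end{theorem}
\begin{proof} Let $\sigma\in N_p$ come from $I_p^u$. By Lemmas \ref{local}(3) and
\ref{faithful}, the relation $s\sigma s^{-1}=\sigma^{\omega(s)}$ holds on $M_p$.
If two numbers of the form (\ref{digits}) had ratio $\omega(s)^2$, we would
obtain a relation as in (\ref{carry}) with $1\le e_i\le3$. So $\sigma$ is
quadratic by Lemma \ref{chain}, and hence trivial.
\end{proof}

\noindent{\bf Remark.} The break of a ramified cyclic extension of degree $p$ is
an integer $\ge1$. So for $p\ge5$, the image of $I_p$ in $\Gamma$ has no quotient
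of order $p$.

\section{Existence of quadratic elements}

This section consists of group theory. We write $O^p(D)$ for the smallest normal
subgroup of $D$ of $p$-power index. We shall use the Baer--Suzuki theorem
(\cite{Gor}, Theorem 3.8.2): an element of a finite group $D$ which generates a
$p$-group with each of its conjugates lies in $O_p(D)$.

\begin{lemma}\label{two} Let $p\ge5$, and let $D$ be generated by two quadratic
automorphisms of a finite abelian $p$-group $X$. Suppose that $D$ is not a
$p$-group.
\begin{enumerate}
\item The group $O^p(D)$ contains a non-trivial quadratic element.
\item The composition factors of $X$ over $\overline{\F}_p$ have dimension at
most $2$. Moreover, there is a non-trivial map from $\SL_2(\F_p)$ to a quotient
$\overline D$ of $D$ by a normal $p$-subgroup.
\end{enumerate}
\end{lemma}
\begin{proof} Let the generators be $1+x$ and $1+y$. The element $z=xy+yx$
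commutes with $x$ and $y$. Write $X=X_0\oplus X_1$, with $z$ nilpotent on $X_0$
and invertible on $X_1$. Since $xyx=zx$, long words in $x$ and $y$ vanish on
$X_0$. So $D$ acts on $X_0$ as a $p$-group, and $X_1\ne0$.

Let $R$ be the image of $\Z[z]$ in $\End(X_1)$, with radical $J$. On $X_1$ the
elements $xy/z$, $x$, $y/z$, $yx/z$ are matrix units. Hence $D$ acts on $X_1$
through the group
$$D_1=\left\langle\begin{pmatrix}1&1\\0&1\end{pmatrix},
\begin{pmatrix}1&0\\z&1\end{pmatrix}\right\rangle\subseteq\SL_2(R).$$
By Dickson's theorem (\cite{Gor}, Theorem 2.8.4), $D_1$ maps onto $\SL_2(\F_q)$
for every residue field $\F_q$ of $R$. So the image $\overline D$ of $D_1$ in
$\SL_2(R/J)$ is a central extension of a product of groups $\mathrm{PSL}_2(\F_q)$
by a $2$-group. It is generated by $p$-elements, and is therefore perfect. It
contains some $\SL_2(\F_q)$ or $\mathrm{PSL}_2(\F_q)$, and part 2 follows.

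The group $K=O^p(D)$ is trivial on $X_0$, so we may view it inside $D_1$. It
maps onto $\overline D$. By Nakayama's lemma, $K$ spans $M_2(R)$ over $R$, and
its adjoint action spans $\End_R(\mathfrak{sl}_2(R))$. Let $C$ be the kernel of
$D_1\to\overline D$, which is a $p$-group.

If $K\cap C=1$, then $C$ commutes with $K$. So $C$ consists of scalars
$a\equiv1\bmod J$ with $a^2=1$, and is trivial. Then $K=D_1$ contains the first
generator of $D_1$, which is quadratic.

Otherwise, choose $a+Y\ne1$ in the centre of $K\cap C$, with $a\in R$ and $Y$ of
trace zero. The $K$-conjugates of $Y$ commute with one another. They span
$\mathfrak a\cdot\mathfrak{sl}_2(R)$, where $\mathfrak a$ is the ideal of entries
of $Y$. Hence $\mathfrak a^2=0$. It follows that $Y^2=0$ and $a^2=1$. Thus
$a=1$, and $1+Y$ is quadratic.
\end{proof}

\begin{lemma}\label{coprime} Let $h$ be an automorphism of order dividing $p-1$
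of a finite $p$-group $U$. Let $\overline U$ be a quotient of $U$ on which $h$
acts. Suppose that $u\in\overline U$ satisfies $h(u)=u^b$, where $b\in\Z_p^*$
and $b^{p-1}=1$. Then $u$ has a lift $\sigma\in U$ with $h(\sigma)=\sigma^b$.
\end{lemma}
\begin{proof} By induction we may assume that the kernel is central. The
preimage of $\langle u\rangle$ is then abelian, and we project any lift of $u$
to the $b$-eigenspace.
\end{proof}

\begin{lemma}\label{lift} Let $p\ge11$. If $G_p$ contains a non-trivial element
which is quadratic on $V_p$, then some quadratic element of $\Gamma_p$ has
non-trivial image in $G_p$.
\end{lemma}
\begin{proof} Since $O_p(G_p)=1$, two conjugates of the given element generate a
group $D$ to which Lemma \ref{two} applies, with $X=V_p$. Let $a$ generate
$\F_p^*$. Let $\overline h$ and $u$ be the images in $\overline D$ of
$\mathrm{diag}(a,a^{-1})$ and
$\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$.

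The preimage of $D$ in $\Gamma_p$ is an extension of $\overline D$ by a
$p$-group. Lift $\overline h$ to an element $h$ of order dividing $p-1$. By Lemma
\ref{coprime}, $u$ has a lift $\sigma$ with $h\sigma h^{-1}=\sigma^b$ and
$b\equiv a^2\bmod p$. A representation of $\SL_2(\F_p)$ over $\overline{\F}_p$
of dimension at most $2$ is trivial or standard. So the eigenvalues of $h$ on
$M_p$ lie in $\{a^{-1},1,a\}$, and no two of them have ratio $a^4$. By Lemma
\ref{chain}, $\sigma$ is quadratic.
\end{proof}

\begin{lemma}\label{pgroup} Let $p$ be odd. Let $U$ be a non-abelian $p$-group
generated by quadratic automorphisms of a finite abelian $p$-group. Then $[U,U]$
contains a non-trivial quadratic element.
\end{lemma}
\begin{proof} Consider the last non-trivial term of the lower central series. It
gives a quadratic $\tau\in U$ and a $\gamma\in U$ such that
$z=\tau^{-1}\gamma\tau\gamma^{-1}$ is central and non-trivial. The elements
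$\tau=1+x$, $\tau z=1+y$ and $\tau z^2$ commute. They are conjugate, so all three
are quadratic. Now $\tau z^2-1=2y-x-2xy$ has square $-4xy$. Hence $xy=0$, and
$z-1=y-x$ has square zero.
\end{proof}

We next recall the results we need on linear groups. Let $p\ge19$ and
$k=\overline{\F}_p$, and let $U=k^d$ with $d\ge2$. If $d\ge5$, let $\mathcal G$
be $\GL(U)$, $\Sp(U)$ or $\mathrm O(U)$. If $d\le4$, let it be $\SL(U)$ or
$\Sp(U)$. A finite subgroup $\Sigma$ of $\mathcal G$ \emph{satisfies} $M_{2j}$ if
the following holds for each $0\le i\le j$: the $\mathcal G$-composition factors
of $U^{\otimes(j-i)}\otimes(U^*)^{\otimes i}$ stay irreducible under $\Sigma$,
and non-isomorphic ones stay non-isomorphic.

Call $\Sigma$ \emph{standard} if its $p$-elements generate the usual finite form
of $[\mathcal G,\mathcal G]$ over some field of characteristic $p$. This means
$\SL_d(q)$ or $\mathrm{SU}_d(q)$ in the linear case, $\Sp_d(q)$ in the
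symplectic case, and $\Omega^{\pm}_d(q)$ or (for $d=8$) ${}^3D_4(q)$ in the
orthogonal case.

\begin{theorem}[Guralnick--Tiep, Guralnick]\label{GT} Let $\Sigma$ be
irreducible. Suppose that $\Sigma$ satisfies $M_{2j}$ for all $j\le6$ (in the
orthogonal case, for all $j\le6$ with $2j<d$). Then $\Sigma$ is standard or has
order prime to $p$.
\end{theorem}

For $d\ge13$ this follows from \cite{GT}, Corollary 2.10, and for $d\le4$ from
\cite{GT}, Theorem 2.12. For $5\le d\le12$, Theorem 2.11 of \cite{GT} lists the
possibilities for a group satisfying $M_4$. Those which are not standard have no
composition factor of Lie type in characteristic $p$. For these, apply
\cite{Gur}, Theorem B, to the subgroup generated by the elements of order $p$.
That theorem says that, for $p>11$, a finite subgroup of $\GL_d(k)$ with
$d\le p-3$, which is generated by elements of order $p$ and has no non-trivial
normal $p$-subgroup, is a central product of quasisimple groups of Lie type in
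characteristic $p$.

\begin{theorem}\label{tame} Let $p\ge19$, and let $S$ be the normal subgroup of
$G_p$ generated by the conjugates of $s$.
\begin{enumerate}
\item Every non-abelian composition factor of $S$ is of Lie type in
characteristic $p$.
\item If $S=G_p$ and this group is not abelian, then it contains a non-trivial
element which is quadratic on $V_p$.
\end{enumerate}
\end{theorem}
\begin{proof} Put $V=V_p\otimes k$, which is a semisimple $S$-module. Let
$\mu_i(z)$ act by $z^{a_i}$ on the eigenspace of $s$ with eigenvalue
(\ref{digits}). The cocharacters $\mu_0,\dots,\mu_{f-1}$ generate a torus
$T\subseteq\GL(V)$, and $s=\prod\mu_i(\xi^{p^i})$. Let $\G$ be the connected
algebraic group generated by the $G_p$-conjugates of $T$. It contains $S$. Every
$s$-stable subspace of $V$ is $T$-stable, so $S$ and $\G$ have the same
submodules in $V$. Hence $\G$ is reductive. Let $H$ be a simple factor of its
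adjoint group. We proceed in four steps.

\medskip
\noindent\emph{Step 1: $H$ is classical.} Some conjugate $\mu$ of some $\mu_i$
has non-trivial image in $H$. Choose a maximal torus and simple roots for which
$\mu$ is dominant. Let $W$ be an irreducible summand of $V$ whose highest weight
$\lambda$ is non-zero on the factor $H$. Let $w_H$ be the longest element of the
Weyl group of $H$. Then $\lambda-w_H\lambda$ is a combination of all the simple
roots of $H$ with positive integer coefficients. Since $\mu$ has weights $0$ and
$1$ on $W$,
\begin{equation}\label{one}
\langle\lambda-w_H\lambda,\mu\rangle=1.
\end{equation}
For each fundamental weight $\varpi$ of an exceptional root system, all the
coefficients of $\varpi-w_H\varpi$ are at least $2$. So $H$ is classical. (This
argument is from \cite{Ser2}.)

Let $\alpha$ be the highest root of $H$, so that $\langle\alpha,\mu\rangle\ge1$.
Let $\lambda'$ be a weight of $W$. Then
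$\lambda'-\langle\lambda',\alpha^\vee\rangle\alpha$ is also a weight, and so
$|\langle\lambda',\alpha^\vee\rangle|\le1$. It follows that \emph{long root
elements of the factor $H$ are quadratic on $W$}.

\medskip
\noindent\emph{Step 2: small tensor powers.} Write $H$ as the adjoint group of
$\wt H=\SL(U)$, $\Sp(U)$ or $\SO(U)$, with $d=\dim U\ge7$ in the last case. Let
$\Sigma\subseteq\wt H(k)$ be the preimage of the image of $S$ in $H$. The roots
of $H$ pair with each $\mu_i$ to $0$ or $\pm1$, because
$\mathrm{Lie}\,\G\subseteq\End(V)$. Two weights of $U$ differ by a sum of at most
two roots.

Let $Y$ be a direct sum of $\wt H$-subquotients of
$U^{\otimes(j-i)}\otimes(U^*)^{\otimes i}$, where $j\le6$. The action of $T$ on
$\mathbb P(Y)$ can be linearized, and the weights of each of
$\mu_0,\dots,\mu_{f-1}$ on $Y$ then differ by at most $12\le p-2$. By
(\ref{carry}), $s$ separates the weight spaces of $T$. So every subspace of $Y$
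which is stable under $s$ is stable under $T$. The same holds for the conjugates
of $s$. Hence \emph{every $\Sigma$-stable subspace of $Y$ is $\wt H$-stable}.

Apply this to a composition factor, and to the graph of an isomorphism between
two composition factors. We find that $\Sigma$ is irreducible on $U$, and that it
satisfies $M_{2j}$ in the linear and symplectic cases.

In the orthogonal case we must also compare $\SO(U)$ with $\mathrm O(U)$. Each
character of the diagonal group $\{\pm1\}^d$ in $U^{\otimes j}$ involves at most
$j$ coordinates. So if $2j<d$, then $Y$ and $Y\otimes\det$ are never both
$\mathrm O(U)$-composition factors of $U^{\otimes j}$. By Clifford's theorem,
these factors stay irreducible and distinct under $\SO(U)$. Thus Theorem
\ref{GT} applies to $\Sigma$ in every case.

\medskip
\noindent\emph{Step 3: $\Sigma$ is standard.} If not, its order is prime to $p$.
Lift $U$ to a complex unitary representation of $\Sigma$, using an embedding
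$k^*\to\mathbb C^*$ which sends $\xi$ to $\exp(2\pi i/(p^f-1))$. Consider an
element of $\Sigma$ lying over a conjugate of $s$. The ratios of its eigenvalues
have arguments of absolute value at most $4\pi/(p-1)\le2\pi/9$. After
multiplication by a root of unity, it is therefore at distance less than $1/2$
from the identity in the operator norm. In a finite unitary group such elements
commute; this is Frobenius's lemma from the proof of Jordan's theorem. So
$\Sigma$ is abelian, which contradicts its irreducibility.

The map from $S$ to the product of all the factors $H$ has central kernel, so
part 1 follows.

\medskip
\noindent\emph{Step 4: a quadratic element.} Suppose that $S=G_p$ is not abelian.
An element of $G_p\subseteq\G$ conjugates $s$ to $s^p$, and so it permutes the
$\mu_i$ cyclically. Thus $\G$ is generated by $\G$-conjugates of $\mu_0$, and
$\mu_0$ is non-trivial in \emph{every} factor $H$.

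Let $W$ be an irreducible summand of $V$. If its highest weight were non-zero on
two factors, then adding the equations (\ref{one}) would give two weights of
$\mu_0$ which differ by $2$. So at most one simple factor of $\G$ acts
non-trivially on $W$.

Since $\G$ is not a torus, $p$ divides $|G_p|$ by Step 3. Let $u\ne1$ be central
in a Sylow $p$-subgroup of $G_p$. Its image in each $H$ is central in a Sylow
$p$-subgroup of the image of a standard group. As $p>3$, this image is trivial or
a long root element (\cite{GLS}, Theorem 3.3.1). The unipotent element $u$ is the
product of its components in the simple factors of $\G$. By Step 1, $u$ is
quadratic on every $W$.
\end{proof}

\section{The possible cases}

We now determine the action of Galois on each $M_p$. Given $p$ and a prime
$q\ne p$, choose $\tau_q\in I_q$ generating a Sylow pro-$p$ subgroup. By Lemma
\ref{local}(1), $\tau_q$ is quadratic on $M_p$ and generates the image of $I_q$
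in $\Gamma_p$. It is trivial on $M_r$ for $r\ne p,q$. It may, however, act
non-trivially on $M_q$, as in the example of Section 1. Like \cite{Cal}, we deal
with this by comparing ramification in the different primary parts.

\subsection{Case I: $p\ge5$}

Let $E_p$ be the normal subgroup of $G_p$ generated by the images of the
quadratic elements of $\Gamma_p$. We recall Thompson's theorem on quadratic pairs
(\cite{Tho}; see also \cite{Ho}, \cite{Tim}).

\begin{theorem}[Thompson] Let $p\ge5$. A non-trivial irreducible subgroup of
$\GL_d(\F_p)$ which is generated by quadratic elements is a central product of
quasisimple groups of Lie type in characteristic $p$.
\end{theorem}

Apply this to the irreducible $E_p$-summands of $V_p$. We find that $E_p$ is a
central extension of a product of simple groups of Lie type in characteristic
$p$, by a group of order prime to $p$. Being generated by $p$-elements, $E_p$ is
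perfect. It is therefore itself a central product of quasisimple groups.

\begin{lemma}\label{lie} Every non-abelian composition factor of $G_p$ is of Lie
type in characteristic $p$. If $E_p=1$, then $G_p$ is abelian.
\end{lemma}
\begin{proof} The quotient $G_p/E_p$ is unramified outside $p$. If $p\le17$, it
is abelian by Theorem \ref{flat} and Lemma \ref{small}, and both claims follow.

Let $p\ge19$. Inertia at $p$ in $G_p/E_pS$ is a $p$-group, so it is trivial by
the remark after Theorem \ref{flat}. By Minkowski's theorem, $G_p=E_pS$. The
first claim follows from Theorem \ref{tame}(1). The second follows from Theorem
\ref{tame}(2) and Lemma \ref{lift}.
\end{proof}

\begin{theorem}\label{eis} The group $G_p$ is abelian, and every composition
factor of $M_p$ is $\Z/p\Z$ or $\mu_p$.
\end{theorem}
\begin{proof} Let $\tau\in\Gamma_p$ be quadratic. Let $D$ be generated by $\tau$
and an $N_p$-conjugate of $\tau$. Then $O^p(D)\subseteq N_p$, so $D$ is a
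$p$-group by Lemma \ref{two}(1). By the Baer--Suzuki theorem,
$\tau\in O_p(N_p\langle\tau\rangle)$. Hence
$$[\tau,N_p]\subseteq O_p(N_p)\subseteq O_p(\Gamma_p).$$
Thus $E_p$ centralizes the image of $N_p$ in $G_p$.

Suppose that $E_p\ne1$. Let $L$ be the product of the $G_p$-conjugates of one
quasisimple factor of $E_p$. Then $\overline L=L/Z(L)$ is a non-abelian chief
factor of $G_p$. By the previous paragraph, it is a chief factor of
$\Gamma_p/N_p$. By $(\dagger)$, it is also a chief factor of $G_r$ for some
$r\ne p$. No simple group is of Lie type in two different characteristics which
are both at least $5$. So Lemma \ref{lie} shows that $r$ is $2$ or $3$.

Let $F$ be the field cut out by the action of Galois on $\overline L$. It is not
solvable, and it lies in both $\Q(V_p)$ and $\Q(V_r)$. By Lemma \ref{local}(1),
it is unramified outside $p$ and $r$, and tame at both.

Since $s$ is quadratic on $V_r$, the element $s^r$ is trivial on $V_r$. So $s^r$
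centralizes $\overline L$, and hence also the perfect group $L$. Now $r\le p-2$,
so by (\ref{carry}) the elements $s$ and $s^r$ have the same eigenspaces in
$V_p\otimes\overline{\F}_p$. Therefore $s$ centralizes $L$, and $F$ is unramified
at $p$. The root discriminant of $F$ is thus less than $3$, while
$[F:\Q]\ge60$. This contradicts (\ref{poitou}).

So $E_p=1$, and $G_p$ is abelian by Lemma \ref{lie}. It has order prime to $p$
and is unramified outside $p$, so it is a quotient of $\Gal(\Q(\zeta_p)/\Q)$. By
Lemma \ref{local}(2), the only powers of $\omega$ which occur are $1$ and
$\omega$.
\end{proof}

\begin{theorem}\label{abelian} The group $\Gamma_p$ is abelian and tamely
ramified at $p$. We have $M_p=M_p'\oplus M_p''$, where $M'_p$ is killed by $p$
and has composition factors $\mu_p$, while $M_p''$ is unramified at $p$ and has
composition factors $\Z/p\Z$.
\end{theorem}
\begin{proof} By Theorem \ref{eis}, $\Gamma_p=U\rtimes\langle s\rangle$, where
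$U$ is a $p$-group. The eigenvalues of $s$ lie in $\{1,\omega(s)\}$, and
$s^{p-1}=1$ on $M_p$. Note that $\omega(s)$ has order $p-1\ge4$.

We first show that $s$ centralizes $U$. If not, it acts non-trivially on the
Frattini quotient of $U$. Lemma \ref{coprime} then gives $\sigma\ne1$ in $U$ with
$s\sigma s^{-1}=\sigma^b$ and $b\not\equiv1\bmod p$. Lemma \ref{chain} with $j=1$
shows that $b\equiv\omega(s)^{\pm1}$. The same lemma with $j=2$ shows that
$\sigma$ is quadratic. Hence $\sigma\notin N_p$.

It follows that $\Gamma_p/N_p$ has a chief factor of order $p$ on which $s$ acts
with order $p-1$. By $(\dagger)$, this is a chief factor of $G_r$ for some
$r\ne p$. If $r\ge5$, this is impossible because $G_r$ is abelian. If $r\le3$, it
is impossible because $s^r$ is trivial in $G_r$. Hence
$\Gamma_p=U\times\langle s\rangle$.

The image of $I_p$ is now the direct product of its wild and tame parts. By the
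remark after Theorem \ref{flat}, the wild part is trivial. By Minkowski's
theorem, $U$ is generated by conjugates of the $\tau_q$. As $U$ is a $p$-group,
the $\tau_q$ themselves generate it.

For $q\ne q'$, the only primary part of $M$ on which both $\tau_q$ and
$\tau_{q'}$ can act non-trivially is $M_p$. So their commutator lies in $N_p$.
Thus $[U,U]\subseteq N_p$, and $U$ is abelian by Lemma \ref{pgroup}.

Finally, let $M_p'$ and $M_p''$ be the image and the kernel of $s-1$. Inertia at
$p$ acts through a group of order less than $p$. By Lemma \ref{local}(5), $pM_p$
is unramified at $p$, and so $pM_p'=0$.
\end{proof}

\subsection{Case II: $p=2,3$}

\begin{theorem}\label{twothree} For $p\in\{2,3\}$ there is an effectively
computable power $c_p$ of $p$, independent of $A$ and $P$, with the following
property. The module $c_pM_p$ is unramified at $p$, and Galois acts on it through
an abelian $p$-group.
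\end{theorem}
\begin{proof} We first show that $[\Gamma_p,\Gamma_p]\subseteq N_p$. Let
$F=\Q(M_2)\cap\Q(M_3)$. By Lemma \ref{local}(1), $F(\zeta_3)$ is tame and
unramified outside $6$. Its root discriminant is less than $6$, so it is solvable
by (\ref{poitou}). The ray class group of $\Q(\zeta_3)$ modulo $2\sqrt{-3}$ is
trivial. Hence $F\subseteq\Q(\zeta_3)$.

Let $\{p,p'\}=\{2,3\}$. The elements of $\Gamma$ which are trivial on $M_{p'}$
thus map onto a subgroup of index at most $2$ in $\Gamma_p$. So their commutators
with elements of $\Gamma$ generate $[\Gamma_p,\Gamma_p]$. These commutators are
trivial on $M_{p'}$. By Theorem \ref{abelian}, they are also trivial on $M_r$ for
$r\ge5$. Hence they lie in $N_p$.

Put $\nu=4$ if $p=2$, and $\nu=3$ if $p=3$. The element
$\tau_q^\nu=1+\nu(\tau_q-1)$ of $\Gamma_p$ is trivial on $M[\nu]$. Its commutators
with $\Gamma_p$ lie in $N_p$ and are trivial on $M[\nu]$, so they are trivial by
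Lemma \ref{faithful}. Thus $\nu(\tau_q-1)$ commutes with $\Gamma_p$.
Equivalently, $\tau_q$ is central in the image $\Lambda$ of Galois in
$\Aut(\nu M_p)$.

Let $Z$ be the central subgroup of $\Lambda$ generated by the $\tau_q$. Then
$\Lambda/Z$ is unramified outside $p$. Wild inertia at $p$ maps into $N_p$. So by
Lemma \ref{faithful}, the bounds of Lemma \ref{local}(4) hold on all of $M_p$.
The field cut out by $\Lambda/Z$ therefore has root discriminant less than
$\max(2^4,3^{5/2})=16$. By (\ref{poitou}), $[\Lambda:Z]<100$.

By Schur's theorem, the order of $[\Lambda,\Lambda]$ is effectively bounded in
terms of the index of the centre. The conductor at $p$ of the abelianization of
$\Lambda$ divides $p^4$. Hence the image of $I_p$ in $\Lambda$ has order bounded
by an absolute constant. Lemma \ref{local}(5) now gives a power $c_p$ of $p$,
divisible by $\nu$, such that $c_pM_p$ is unramified at $p$. By Minkowski's
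theorem, Galois acts on $c_pM_p$ through the image of $Z$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{main}] Put $c=c_2c_3$. For $p\le3$ put
$M_p'=0$ and $M_p''=c_pM_p$. Let $M'=\bigoplus M'_p$ and $M''=\bigoplus M_p''$.
Part 1 follows from Theorems \ref{abelian} and \ref{twothree}.

The same theorems, together with Lemma \ref{local}(1), show that $\Q(cM)/\Q$ is
abelian and everywhere tame. If $q\nmid n$, then $I_q$ is quadratic on $M$, and
so acts trivially by Lemma \ref{noquad}. Part 2 follows from the
Kronecker--Weber theorem.

For part 3, put $t=t(A)$. If Galois acts trivially on a subquotient $X_1/X_2$ of
$M$, then $X_1/X_2$ consists of rational points of $A/X_2$, and so is killed by
$t$. If $\mu_p$ is a subquotient of $A[p]$, then $\Z/p\Z$ is a subquotient of the
$p$-torsion of the dual variety, and so $p$ divides $t$. Hence $t$ kills $M'$.

Now let $X=M_p''$. The endomorphisms $x_q=\tau_q-1$ of $X$ commute with Galois and
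have square zero. Let $\mathfrak a$ be the ideal which they generate in the
commutative ring $\Z[x_q:q\ne p]$. Each quotient
$\mathfrak a^jX/\mathfrak a^{j+1}X$ is unramified at every prime. So it has
trivial Galois action, and is killed by $t$. It remains to show that
$\mathfrak a^{2g+1}X=0$.

Suppose that $w=x_{q_1}\cdots x_{q_j}v\ne0$ for some $v\in X$. Consider the map
$X\to X^j$ whose $i$-th component is $\prod_{l\ne i}x_{q_l}$. It sends
$x_{q_i}v$ to the vector with $w$ in the $i$-th place and $0$ elsewhere. So
$(\Z w)^j$ is a subquotient of the group $X$. But $X\subseteq(\Q_p/\Z_p)^{2g}$,
and therefore $j\le2g$.

Thus $t^{2g+1}$ kills $cM$, and $n$ divides $c\,t^{2g+1}$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ALS} S. Anni, P. Lemos, S. Siksek, \emph{Residual representations of
semistable principally polarized abelian varieties}, arXiv:1508.00211.
\bibitem{BR} M. Baker, K. Ribet, \emph{Galois theory and torsion points on
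curves}, J. Th\'eor. Nombres Bordeaux 15 (2003), 11--32.
\bibitem{BG} J. Boxall, D. Grant, \emph{Some remarks on almost rational torsion
points}, J. Th\'eor. Nombres Bordeaux 18 (2006), 13--28.
\bibitem{Cal} F. Calegari, \emph{Almost rational torsion points on semistable
elliptic curves}, Internat. Math. Res. Notices (2001), no. 10.
\bibitem{Fon} J.-M. Fontaine, \emph{Il n'y a pas de vari\'et\'e ab\'elienne sur
$\Z$}, Invent. Math. 81 (1985), 515--538.
\bibitem{Gor} D. Gorenstein, \emph{Finite Groups}, Harper and Row, 1968.
\bibitem{GLS} D. Gorenstein, R. Lyons, R. Solomon, \emph{The Classification of
the Finite Simple Groups, Number 3}, Amer. Math. Soc., 1998.
\bibitem{Gro} A. Grothendieck, \emph{Mod\`eles de N\'eron et monodromie}, SGA 7 I,
expos\'e IX, Lecture Notes in Math. 288.
\bibitem{Gur} R. Guralnick, \emph{Small representations are completely
reducible}, J. Algebra 220 (1999), 531--541.
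\bibitem{GT} R. Guralnick, P. H. Tiep, \emph{Decompositions of small tensor
powers and Larsen's conjecture}, Represent. Theory 9 (2005), 138--208;
arXiv:math/0502080.
\bibitem{Ho} C.-Y. Ho, \emph{On the quadratic pairs}, J. Algebra 43 (1976),
338--358.
\bibitem{Lang} S. Lang, \emph{Division points on curves}, Ann. Mat. Pura Appl. 70
(1965), 229--234.
\bibitem{Maz} B. Mazur, \emph{Modular curves and the Eisenstein ideal}, Publ.
Math. IHES 47 (1977), 33--186.
\bibitem{Nori} M. Nori, \emph{On subgroups of $\GL_n(\F_p)$}, Invent. Math. 88
(1987), 257--275.
\bibitem{Poi} G. Poitou, \emph{Sur les petits discriminants}, S\'eminaire
Delange--Pisot--Poitou 18 (1976/77), expos\'e 6.
\bibitem{Ray1} M. Raynaud, \emph{Sch\'emas en groupes de type $(p,\dots,p)$},
Bull. Soc. Math. France 102 (1974), 241--280.
\bibitem{Ray2} M. Raynaud, \emph{$1$-motifs et monodromie g\'eom\'etrique},
Ast\'erisque 223 (1994), 295--319.
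\bibitem{Ser2} J.-P. Serre, \emph{Groupes alg\'ebriques associ\'es aux modules de
Hodge--Tate}, Ast\'erisque 65 (1979), 155--188.
\bibitem{Ser3} J.-P. Serre, \emph{Lettre \`a Marie-France Vign\'eras} (1986),
\OE uvres IV, no. 137.
\bibitem{Tam} A. Tamagawa, \emph{Ramification of torsion points on curves with
ordinary semistable Jacobian varieties}, Duke Math. J. 106 (2001), 281--319.
\bibitem{Tho} J. G. Thompson, \emph{Quadratic pairs}, Actes du Congr\`es
International des Math\'ematiciens (Nice, 1970), vol. 1, 375--376.
\bibitem{Tim} F. G. Timmesfeld, \emph{Abstract root subgroups and quadratic
action}, Adv. Math. 142 (1999), 1--150.
\end{thebibliography}
\end{document}
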